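\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Rem}{\medskip\noindent{\bf Remark.} }

\begin{document}

\title{Sharp estimates for cubic quotients of quasi-normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an $n$-dimensional $p$-normed space whose envelope is well
isomorphic to $\ell_\infty^n$ has a quotient of dimension at least
$(1-\epsilon)n$ within distance $C_p(\ln(e/\epsilon))^{1/p-1}$ of a cube, and
that this order is optimal. The estimate of Kalton and Litvak was polynomial in
$1/\epsilon$. We also prove their conjecture on the size of a cubic quotient of
an arbitrary $p$-normed space.
\end{abstract}

\maketitle

\section{Introduction}

Much of the local theory of Banach spaces survives the loss of convexity.
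Kalton and Litvak \cite{KL} found two phenomena peculiar to the non-convex
setting. If the convex hull of the unit ball is close to a cube, then so is a
large quotient of the ball itself; and every highly non-convex space has a
cubic quotient of large dimension. In this note we give sharp forms of both
statements.

We first fix the notation. Spaces are real and finite-dimensional, and $0<p<1$.
A $p$-norm is a positive definite, absolutely homogeneous function satisfying
$\|x+y\|^p\le\|x\|^p+\|y\|^p$. The unit ball of a $p$-normed space $X$ is $B_X$,
and its convex hull $\hat B_X$ is the unit ball of the envelope $\hat X$. We
write $d(X,Y)$ for the Banach-Mazur distance and put $\delta_X=d(X,\hat X)$.
This is the least $\delta$ with $\hat B_X\subset\delta B_X$, and
$\delta_X\le d(X,Y)$ for every normed space $Y$ of the same dimension. If $U$ is
a linear map on $X$, then $UX$ is the quotient space with unit ball $UB_X$. The
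letters $c,C$ denote positive absolute constants and $c_p,C_p$ positive
constants depending only on $p$; their values may change from line to line.

Suppose $d(\hat X,\ell_\infty^n)\le d$ and $0<\epsilon<1$. Theorem 3.4 of
\cite{KL} provides a quotient $Y$ with $\dim Y\ge(1-\epsilon)n$ and
\begin{equation}\label{old}
d(Y,\ell_\infty^{\dim Y})\le
Cp^{-1/p}\epsilon^{4-5/p}d^{2/p-1}\left(\ln(e/\epsilon)\right)^{1/p-1}.
\end{equation}
We know of no later improvement. Our main result, Theorem \ref{main}, is
\begin{equation}\label{new}
d(Y,\ell_\infty^{\dim Y})\le
C_p\min\{d,\epsilon^{-1}\}\,d^{2/p-1}\left(\ln(e/\epsilon)\right)^{1/p-1}.
\end{equation}
Thus for a given $d$ the power of $\epsilon$ disappears altogether. The examples
of Section \ref{examples} show that \eqref{new} has the optimal order in
$\epsilon$ for each fixed $d\ge2$, and the optimal order in $d$ for each fixed
$\epsilon$. We do not determine the joint dependence: we leave open whether the
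factor $\min\{d,\epsilon^{-1}\}$ can be dropped.

The quotient map in \cite{KL} is a coordinate projection, obtained from the work
of Szarek and Talagrand \cite{ST} and Alesker \cite{A} on the Sauer-Shelah
Theorem \cite{Sa}, \cite{Sh}. In Section \ref{approx} we refine that argument so
that $\epsilon^{4-5/p}$ becomes $\epsilon^{-1}$. No coordinate projection can
achieve a better power (Proposition \ref{coordlow}), so in Section \ref{cube} we
use other maps. Every point of the cube is the sum of a vector of small $p$-norm
and a sparse vector. We construct a quotient map, whose kernel contains many
piecewise constant vectors, under which all sparse points of the cube acquire
small $p$-norm.

Finally, Theorem 4.2 of \cite{KL} gives every $p$-normed space a cubic quotient
of dimension $c_p\ln\delta_X/\ln\ln\delta_X$, and it is conjectured there that
the double logarithm can be removed. We prove this in Section \ref{general}.
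Theorem \ref{final} also gives the optimal distance to the cube for quotients of
every dimension up to $c_p\delta_X^{p/(1-p)}$.

\section{Approximation on large sets of coordinates}\label{approx}

For a finite set $I$ put $B_I^\infty=[-1,1]^I$ and $D_I=\{-1,1\}^I$, and let
$[n]=\{1,\dots,n\}$. If $\sigma\subset I$, we regard $\R^\sigma$ as a subspace
of $\R^I$ and write $P_\sigma$ for the coordinate projection. A $p$-normed space
$X=(\R^I,\|\cdot\|)$ is in {\it $d$-position} if
$B_I^\infty\subset\hat B_X\subset dB_I^\infty$. Set
$$\lambda(d,\eta)=\left(d^2\ln(e/\eta)\right)^{1/p-1}.$$

We shall use the Sauer-Shelah Theorem together with Hoeffding's bound for the
binomial tail, as follows. If $S\subset D_I$, $u>0$, and every $\rho$ with
$P_\rho S=D_\rho$ satisfies $|\rho|\le|I|/2-u$, then
\begin{equation}\label{sauer}
|S|\le 2^{|I|}\exp(-2u^2/|I|).
\end{equation}

The first two lemmas sharpen the sampling and counting steps in
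\cite[Theorem 3.3 and Lemma 3.2]{KL}.

\begin{Lem}\label{correct}
Let $X$ be in $d$-position on $\R^I$ and $0<\eta<1$. For every $a\in B_I^\infty$
there is $x$ with $\|x\|\le C_p\lambda(d,\eta)$, $\|x\|_\infty\le2d$ and
$|\{i:x_i\ne a_i\}|\le\eta|I|$.
\end{Lem}

\begin{proof}
Let $N_k=\lceil8d^2\ln(2^{k+2}/\eta)\rceil$ and $a^0=a$. Given
$a^k\in B_I^\infty$, write it as the mean of a random vector with values in
$B_X$, and let $x^k$ be the average of $N_k$ independent copies of this vector.
By Hoeffding's inequality each $i$ belongs to
$E_k=\{i:|x_i^k-a_i^k|>1/2\}$ with probability at most
$2\exp(-N_k/(8d^2))\le2^{-k-1}\eta$. Fix a value of $x^k$ with
$|E_k|\le2^{-k-1}\eta|I|$. Put $a^{k+1}=2(a^k-x^k)$ outside $E_k$ and
$a^{k+1}=0$ on $E_k$.

The vector $x=\sum_{k\ge0}2^{-k}x^k$ agrees with $a$ outside $\bigcup_kE_k$. We
have $\|x\|_\infty\le2d$ and $\|x\|^p\le\sum_k2^{-kp}N_k^{1-p}$. Since
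$N_k\le C(k+1)d^2\ln(e/\eta)$, the lemma follows.
\end{proof}

\begin{Lem}\label{count}
In the same situation let $\mu$ be a finitely supported probability measure on
$B_I^\infty$. There is $\tau\subset I$ with $|I\setminus\tau|\le\eta|I|$ and
$$\mu\{a:P_\tau a\in C_p\lambda(d,\eta)P_\tau B_X\}\ge(\eta/e)^{\eta|I|}.$$
\end{Lem}

\begin{proof}
The exceptional set in Lemma \ref{correct} takes at most $(e/\eta)^{\eta|I|}$
values. Let $I\setminus\tau$ be the most probable one.
\end{proof}

\begin{Thm}\label{coord}
If $X$ is in $d$-position on $\R^n$ and $0<\epsilon<1$, there is
$\sigma\subset[n]$ with $|\sigma|\ge(1-\epsilon)n$ and
$B_\sigma^\infty\subset C_p\epsilon^{-1}\lambda(d,\epsilon)P_\sigma B_X$.
\end{Thm}

\begin{proof}
We use the triangular scheme of \cite{ST} and \cite{A}, with binary expansions
in place of the averages used in \cite{KL}. Take $\eta=c\epsilon^3$, so that
$\gamma=\eta\ln(e/\eta)\le\epsilon^2/64$, and put $\lambda=\lambda(d,\epsilon)$.
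Lemma \ref{count}, for the uniform measure on $D_{[n]}$, gives $\tau$ with
$|\tau|\ge(1-\eta)n$ and a set $S\subset D_\tau\cap C_p\lambda P_\tau B_X$ of
density at least $e^{-\gamma n}$ in $D_\tau$.

Put $R_0=\tau$. Given $R_j\subset\tau$, choose $S_j\subset S$ whose members all
agree on $\tau\setminus R_j$ and with $|S_j|\ge2^{|R_j|}e^{-\gamma n}$. By
\eqref{sauer} there is $\tau_j\subset R_j$ with $P_{\tau_j}S_j=D_{\tau_j}$ and
$|\tau_j|\ge|R_j|/2-\sqrt\gamma\,n$. Put $R_{j+1}=R_j\setminus\tau_j$. Then
$|R_s|\le(2^{-s}+2\sqrt\gamma)n$. For $s=\lceil\log_2(2/\epsilon)\rceil$ the set
$\sigma=\tau\setminus R_s$ therefore has at least $(1-\epsilon)n$ elements.

For each $w\in D_{\tau_j}$, half the difference of two suitable members of $S_j$
is a vector $y$ such that
$$y\in B_\tau^\infty\cap C_p\lambda P_\tau B_X,\qquad
P_{\tau_j}y=w,\qquad P_{\tau\setminus R_j}y=0.$$
Every $w\in B_{\tau_j}^\infty$ equals $\sum_{k\ge1}2^{-k}w^k$ with
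$w^k\in D_{\tau_j}$. So, with a larger $C_p$, such a $y$ exists for every
$w\in B_{\tau_j}^\infty$.

Now let $a^0\in B_\sigma^\infty$. Suppose $a^j\in2^jB_\tau^\infty$ vanishes on
$\tau\setminus R_j$. Take $y^j$ as above for $w=2^{-j}P_{\tau_j}a^j$. Then
$a^{j+1}=a^j-2^jy^j$ lies in $2^{j+1}B_\tau^\infty$ and vanishes on
$\tau\setminus R_{j+1}$. Hence $a^0=P_\sigma\sum_{j<s}2^jy^j$. Its $p$-norm in
$P_\sigma X$ is at most
$C_p\lambda(\sum_{j<s}2^{jp})^{1/p}\le C_p\lambda/\epsilon$.
\end{proof}

\section{Covering the cube}\label{cube}

We begin with a product lemma. Its proof is a weighted form of Pajor's induction
for the Sauer-Shelah Theorem \cite{P}; related counting arguments appear in
\cite{MV} and \cite{V}.

For $1\le j\le m$ let $(\Sigma_j,\mu_j)$ be a finite probability space, and let
$\nu_j$ be a positive measure on a finite set $\Omega_j$. Suppose that to each
$\omega\in\Omega_j$ there corresponds a family $\mathcal G_\omega$ of subsets of
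$\Sigma_j$. A set $V\subset\Sigma_j$ {\it carries} $\omega$ if it meets every
member of $\mathcal G_\omega$. A set $S\subset\prod\Sigma_j$ carries
$(\omega_1,\dots,\omega_m)$ if it meets every product
$G_1\times\dots\times G_m$ with $G_j\in\mathcal G_{\omega_j}$. Let $\mu$ and
$\nu$ be the product measures.

\begin{Lem}\label{product}
Assume that $\nu_j\{\omega:V\text{ carries }\omega\}\ge\mu_j(V)$ for all $j$ and
all $V\subset\Sigma_j$. Then $\nu\{\omega:S\text{ carries }\omega\}\ge\mu(S)$
for all $S\subset\prod\Sigma_j$.
\end{Lem}

\begin{proof}
We use induction on $m$, with primes referring to the first $m-1$ factors. For
$v\in\Sigma_m$ let $S_v=\{x':(x',v)\in S\}$, and put
$V(\omega')=\{v:S_v\text{ carries }\omega'\}$. If $V(\omega')$ carries
$\omega_m$, then $S$ carries $(\omega',\omega_m)$. So the measure in question is
at least
$$\int\mu_m(V(\omega'))\,d\nu'
=\int\nu'\{\omega':S_v\text{ carries }\omega'\}\,d\mu_m(v)
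\ge\int\mu'(S_v)\,d\mu_m(v).$$
The last integral is $\mu(S)$.
\end{proof}

For the rest of the section $q$ is a prime, and
$$b=q^{17},\qquad\eta=b^{-4},\qquad\beta=2/q.$$
For a finite set $B$, let $\mu_B$ be the law on $\{0,1\}^B$ under which the
coordinates are independent and equal $1$ with probability $1/q$. Norms of
operators are taken in $\ell_\infty$, and projections need not be orthogonal.
Note that if $X$ is in $d$-position on $\R^I$ and $U$ is a projection onto
$\R^\sigma$ with $\|U\|\le4$, then $UX$ is in $4d$-position on $\R^\sigma$.

The next proof uses the pairwise independence of linear hashing (cf.\
\cite{CW}).

\begin{Lem}\label{local}
Let $|B|\le b$. There is a random projection $U$ of $\R^B$ onto a coordinate
subspace $\R^\sigma$, taking finitely many values, with $\|U\|\le4$ and
$|B\setminus\sigma|\le2b/q$, which has the following property. If
$V\subset\{0,1\}^B$ and $\mu_B(V)\ge\beta$, then with probability at least
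$1-\beta$
$$UV\supset\{0\}\cup\{-e_i:i\in\sigma\}.$$
\end{Lem}

\begin{proof}
Choose $s(i)\in\mathbb F_q^8$ and $t(i)\in\mathbb F_q^{16}$, $i\in B$, uniformly
and independently. Pick a representative in each level set of $t$. Let $h(i)$ be
the representative for $i$, and let $B'$ be the set of non-representatives. The
formula $(U'x)_i=x_i-x_{h(i)}$, $i\in B'$, defines a projection onto $\R^{B'}$
of norm at most $2$ which annihilates every function of $t$.

If $x$ is a function of $s$, then $(U'x)_i$ is a function of the label
$(s(i),s(h(i)))$, which takes at most $q^{16}$ values. Repeating the
construction on $B'$ with this label gives a projection $U''$ onto some
$\R^\sigma$. Put $U=U''U'$. Then $\|U\|\le4$, $|B\setminus\sigma|\le2q^{16}$,
and $\ker U$ contains all functions of $s$ and all functions of $t$.

For each $u\in\mathbb F_q^8$ with first coordinate $1$, let $z_u$ be the
indicator of $\{i:\langle u,s(i)\rangle=0\}$. Any two such $u$ are linearly
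independent, so these $q^7$ random vectors are pairwise independent, each with
law $\mu_B$. In the same way $t$ gives $q^{15}$ pairwise independent vectors
with law $\mu_B$. The two families are independent of each other and lie in
$\ker U$. By Chebyshev's inequality, a set $W\subset\{0,1\}^B$ with
$\mu_B(W)\ge q^{-2}$ misses both families with probability at most
$$\frac1{q^7\mu_B(W)}\cdot\frac1{q^{15}\mu_B(W)}\le q^{-18}.$$

We apply this to $V$ and to the sets $W_i=\{z:z_i=1,\ z-e_i\in V\}$, $i\in B$.
This is permitted because
$$\mu_B(W_i)=\frac{\mu_B(V\cap\{x_i=0\})}{q-1}\ge\frac{\beta-1/q}{q-1}\ge q^{-2}.$$
With probability at least $1-(b+1)q^{-18}\ge1-\beta$, all these sets meet
$\ker U$. In that case $UV$ contains $0$ and all the vectors $-Ue_i$, and
$Ue_i=e_i$ for $i\in\sigma$.
\end{proof}

\begin{Prop}\label{transversal}
Let $X$ be in $d$-position on $\R^I$, where $I$ is divided into $m$ blocks, each
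with at most $b$ elements. There are $\sigma\subset I$ with
$|I\setminus\sigma|\le15mb/q$ and a projection $U$ onto $\R^\sigma$ with
$\|U\|\le4$ such that $C_p\lambda(d,\eta)UB_X$ contains every
$v\in B_\sigma^\infty$ having at most one non-zero coordinate in each block.
\end{Prop}

\begin{proof}
Put $\lambda=\lambda(d,\eta)$. Lemma \ref{count}, applied to $\mu_I$, gives
$\tau$ with $|I\setminus\tau|\le\eta mb$ and a set
$S\subset\{0,1\}^\tau\cap C_p\lambda P_\tau B_X$ with
$$\mu_\tau(S)\ge(\eta/e)^{\eta mb}\ge e^{-2\beta m}.$$
Let $B_1,\dots,B_m$ be the intersections of the blocks with $\tau$, and take
$\Sigma_j=\{0,1\}^{B_j}$ and $\mu_j=\mu_{B_j}$.

Let $\Omega_j$ consist of the values of the random projection of Lemma
\ref{local} on $B_j$, together with an extra symbol $*$. The measure $\nu_j$ is
the law of this projection plus a mass $\beta$ at $*$. If $\omega$ is a
projection onto $\R^\rho$, let $\mathcal G_\omega$ consist of the sets
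$\{x\in\Sigma_j:\omega x=g\}$, where $g\in\{0\}\cup\{-e_i:i\in\rho\}$. Let
$\mathcal G_*=\{\Sigma_j\}$.

Every non-empty $V\subset\Sigma_j$ carries $*$. If $\mu_j(V)\ge\beta$, it also
carries a set of projections of measure at least $1-\beta$, for a total of at
least $1$. So Lemma \ref{product} applies, and the sequences $\omega$ carried by
$S$ have $\nu$-measure at least $e^{-2\beta m}$. On the other hand, if
$k(\omega)$ is the number of stars in $\omega$, then
$$\nu\{k>6\beta m\}\le2^{-6\beta m}\int2^k\,d\nu
=2^{-6\beta m}(1+2\beta)^m<e^{-2\beta m}.$$
Hence $S$ carries some $\omega$ with at most $6\beta m$ stars.

Put $U=\sum_{\omega_j\ne*}\omega_jP_{B_j}$. This is a projection of norm at most
$4$ onto a coordinate subspace $\R^\sigma$, and
$$|I\setminus\sigma|\le\eta mb+6\beta mb+2mb/q\le15mb/q.$$
Let $J\subset\sigma$ meet each block at most once. Since $S$ carries $\omega$
and $U=UP_\tau$, we have $-1_J\in US\subset C_p\lambda UB_X$. A vector $v$ as in
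the statement is the difference of two series $\sum_{k\ge1}2^{-k}1_{J_k}$ with
such sets $J_k$, and the result follows.
\end{proof}

Two partitions suffice to reach all sparse vectors. This is the usual argument
for random expanders, which were used in the quasi-normed setting by Kalton and
Roberts \cite{KR}.

\begin{Lem}\label{partitions}
For every $m$ there are partitions $\mathcal P$ and $\mathcal Q$ of $[mb]$ into
$m$ blocks of size $b$ with the following property. Every set $E$ with
$|E|\le\eta mb$ splits into four sets, two of which meet each block of
$\mathcal P$ at most once, while the other two meet each block of $\mathcal Q$
at most once.
\end{Lem}

\begin{proof}
Fix $\mathcal P$ and choose $\mathcal Q$ uniformly at random, with labelled
blocks. Suppose some $E$ with $|E|\le\eta mb$ meets only $s<|E|/2$ of the $2m$
blocks. Then $1\le s\le m/(2b^3)$, and there are $s$ blocks and $2s$ points such
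that both blocks of each point are among these $s$. For a given $s$ this has
probability at most
$$\binom{2m}s\binom{sb}{2s}\left(\frac sm\right)^{2s}
\le\left(\frac{e^3b^2s}{2m}\right)^s\le\left(\frac{e^3}{4b}\right)^s\le3^{-s}.$$
So we may choose $\mathcal Q$ for which no such $E$ exists. By Hall's theorem,
the points of any $E$ with $|E|\le\eta mb$ can then be assigned to blocks
containing them, with no block used more than twice. This gives the splitting.
\end{proof}

\begin{Thm}\label{main}
Let $X$ be an $n$-dimensional $p$-normed space with
$d(\hat X,\ell_\infty^n)\le d$, and let $0<\epsilon<1$. Then $X$ has a quotient
$Y$ with $\dim Y\ge(1-\epsilon)n$ and
$$d(Y,\ell_\infty^{\dim Y})\le
C_p\min\{d,\epsilon^{-1}\}\,d^{2/p-1}\left(\ln(e/\epsilon)\right)^{1/p-1}.$$
\end{Thm}

\begin{proof}
We may assume that $X$ is in $d$-position on $\R^n$. Theorem \ref{coord} gives
the estimate with the factor $\epsilon^{-1}$, so it remains to obtain the bound
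$C_pd^2\lambda(d,\epsilon)$. Choose a prime $q$ with
$60/\epsilon\le q\le C/\epsilon$ and put $\lambda=\lambda(d,\eta)$. Then
$\lambda\le C_p\lambda(d,\epsilon)$. If $n<b$, then $\eta n<1$, and Lemma
\ref{correct} shows that we may take $Y=X$. Otherwise let $m=\lceil n/b\rceil$,
so that $mb\le2n$, and take $\mathcal P,\mathcal Q$ from Lemma \ref{partitions}.

Apply Proposition \ref{transversal} to $X$ and the trace of $\mathcal P$ on
$[n]$, obtaining $U_1$ and $\sigma_1$. Apply it again to $U_1X$ and the trace of
$\mathcal Q$ on $\sigma_1$, obtaining $U_2$ and $\sigma\subset\sigma_1$. The
space $Y=U_2U_1X$ is in $16d$-position on $\R^\sigma$, and
$n-|\sigma|\le30mb/q\le\epsilon n$.

Let $v\in B_\sigma^\infty$. If $v$ has at most one non-zero coordinate in each
block of $\mathcal Q$, then $\|v\|_Y\le C_p\lambda$ by the choice of $U_2$. If
it has at most one in each block of $\mathcal P$, then
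$v\in C_p\lambda U_1B_X$. Since $U_2v=v$, we again have
$\|v\|_Y\le C_p\lambda$. By Lemma \ref{partitions}, therefore,
\begin{equation}\label{sparse}
\|v\|_Y\le C_p\lambda\|v\|_\infty\quad\text{whenever }v\in\R^\sigma
\text{ and }|\operatorname{supp}v|\le\eta mb.
\end{equation}

Now take any $a\in B_\sigma^\infty$. Lemma \ref{correct}, applied to $Y$, gives
$a=x+v$ with $\|x\|_Y\le C_p\lambda$, $\|v\|_\infty\le33d$ and
$|\operatorname{supp}v|\le\eta mb$. By \eqref{sparse},
$\|a\|_Y\le C_pd\lambda$. Thus
$$(C_pd\lambda)^{-1}B_\sigma^\infty\subset B_Y\subset16dB_\sigma^\infty,$$
which completes the proof.
\end{proof}

\section{Examples}\label{examples}

Our first two examples are built on a set system familiar from the theory of
pathological submeasures (cf.\ \cite{T}). That a space with cubic envelope can
be far from convex was already known; see the remark after Theorem 3.4 in
\cite{KL}.

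Let $\Omega$ be the set of $2N$-element subsets of $[4N]$, and put
$A_j=\{\omega\in\Omega:j\in\omega\}$. Define a $p$-norm on $\R^\Omega$ by
$$\|f\|_Z=\min\Big\{\Big(\sum_jc_j^p\Big)^{1/p}:\ c_j\ge0,\
|f|\le\sum_jc_j1_{A_j}\Big\}.$$
Directly from the definitions,
\begin{equation}\label{Z1}
\|f1_{A_j}\|_Z\le\|f\|_\infty\le\|f\|_Z,\qquad
\frac1{4N}\sum_j1_{A_j}=\frac12.
\end{equation}
For $J\subset[4N]$ with $|J|=N$ put $W_J=\{\omega:\omega\cap J=\emptyset\}$.
Then $|W_J|/|\Omega|=\prod_{l<N}\frac{2N-l}{4N-l}\ge3^{-N}$. For every $f$ there
is such a $J$ with
\begin{equation}\label{Z2}
|f|\le N^{1-1/p}\|f\|_Z\quad\text{on }W_J.
\end{equation}
Indeed, let $J$ index the $N$ largest coefficients in an optimal representation.
The others are at most $N^{-1/p}\|f\|_Z$, so their sum is at most
$N^{1-1/p}\|f\|_Z$.

\begin{Prop}\label{loglow}
Let $0<\epsilon\le1/12$. There are $p$-normed spaces $X$ of arbitrarily large
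dimension $n$ with $d(\hat X,\ell_\infty^n)\le2$ such that every quotient $Y$
with $\dim Y\ge(1-\epsilon)n$ satisfies
$$d(Y,\ell_\infty^{\dim Y})\ge\delta_Y\ge c_p\left(\ln(e/\epsilon)\right)^{1/p-1}.$$
\end{Prop}

\begin{proof}
Let $N=\lfloor\log_3(1/(4\epsilon))\rfloor$ and $I=\Omega\times[L]$, with $L$
large. Put $\|x\|=\|\max_l|x(\cdot,l)|\,\|_Z$ for $x\in\R^I$. By \eqref{Z1},
$\frac12B_I^\infty\subset\hat B_X\subset B_I^\infty$. If $Y=X/F$ with
$\dim F\le\epsilon n$, then $D_I\subset F+2\delta_YB_X$.

Suppose $2\delta_Y<N^{1/p-1}$. By \eqref{Z2}, for every $a\in D_I$ there are a
set $W=W_J\times[L]$ and $z\in F$ such that $a_iz_i>0$ for all $i\in W$. Fix
$W$. If $P_\rho F$ meets every open orthant of $\R^\rho$, then
$P_\rho F=\R^\rho$, and so $|\rho|\le\epsilon n\le|W|/4$. By \eqref{sauer}, this
$W$ serves for a proportion at most $e^{-|W|/8}\le e^{-L/8}$ of the vectors $a$.
There are at most $2^{4N}$ sets $W$, so we have a contradiction for large $L$.
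Hence $\delta_Y\ge\frac12N^{1/p-1}$.
\end{proof}

The next example shows that the power $\epsilon^{-1}$ in Theorem \ref{coord} is
exact.

\begin{Prop}\label{coordlow}
Let $0<\epsilon\le1/8$. There is a $p$-normed space $X$ on some $\R^I$ with
$\frac15B_I^\infty\subset\hat B_X\subset B_I^\infty$ such that
$\delta_{P_\sigma X}\ge1/(40\epsilon)$ whenever $|\sigma|\ge(1-\epsilon)|I|$.
\end{Prop}

\begin{proof}
Choose $N$ with $N^{1/p-1}\ge1/\epsilon$, and then $T\ge|\Omega|/\epsilon^2$.
Give $I=(\Omega\times\{-1,1\})^T$ the uniform probability, and denote its
coordinates by $(\omega_t,r_t)$. For $x\in\R^I$ put
$$(E_tx)(\omega)=\E(r_tx\mid\omega_t=\omega),\qquad
\|x\|=\max\{\|x\|_\infty,\max_t\|E_tx\|_Z\}.$$

Let $Q_{j,t}$ average a function over $r_t$ at the points where
$\omega_t\notin A_j$, and leave it unchanged elsewhere. Then $E_sQ_{j,t}=E_s$
for $s\ne t$, and $E_tQ_{j,t}x=1_{A_j}E_tx$. So $Q_j=Q_{j,1}\cdots Q_{j,T}$ is a
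contraction on $\ell_\infty$ with $E_tQ_jx=1_{A_j}E_tx$ for all $t$. Let
$a\in B_I^\infty$. By \eqref{Z1} we have $Q_ja\in B_X$, and
$\bar a=\frac1{4N}\sum_jQ_ja\in\hat B_X$ satisfies $E_t\bar a=\frac12E_ta$ for
all $t$. Hence $\|a-2\bar a\|\le3$ and $a\in5\hat B_X$.

Now let $R=I\setminus\sigma$ have probability at most $\epsilon$. The functions
$h_t=\mathbb P(R\mid\omega_t)-\mathbb P(R)$ are the projections of $1_R$ onto
mutually orthogonal subspaces of $L_2$. So for some $t$ we have
$\|h_t\|_\infty^2\le|\Omega|\,\E h_t^2\le|\Omega|/T\le\epsilon^2$, and thus
$\mathbb P(R\mid\omega_t)\le2\epsilon$ everywhere.

If $\delta_{P_\sigma X}<1/(40\epsilon)$, there is $x$ with $x=r_t$ on $\sigma$
and $\|x\|<1/(8\epsilon)$. Then $E_tx\ge1-2\epsilon(1+\|x\|_\infty)\ge\frac12$
everywhere. By \eqref{Z2}, $\|x\|\ge\frac12N^{1/p-1}\ge1/(2\epsilon)$, a
contradiction.
\end{proof}

The last example is a standard volume computation.

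\begin{Prop}\label{lp}
Every $k$-dimensional quotient $E$ of $\ell_p^n$ satisfies
$$d(E,\ell_\infty^k)\ge c_p\left(\frac k{\ln(en/k)}\right)^{1/p-1/2}.$$
\end{Prop}

\Rem Since $d(\ell_1^n,\ell_\infty^n)\le C\sqrt n$, taking $n$ of order $d^2$
shows that the order $d^{2/p-1}$ in Theorem \ref{main} is optimal for each fixed
$\epsilon$.

\begin{proof}
If $k\le\log_2(2n)$, then $k/\ln(en/k)\le C$ and there is nothing to prove.
Otherwise put $\alpha=\ln(en/k)/k$. We use two known estimates. First, the unit
ball $B_p^n$ of $\ell_p^n$ can be covered by $2^k$ translates of
$C_p\alpha^{1/p-1}B_1^n$ (see \cite{KV}). Second, the absolutely convex hull of
$n$ points in the Euclidean ball of radius $\sqrt k$ in $\R^k$ has volume at
most $(C\sqrt\alpha)^k$ (\cite{CP}, \cite{G}). Hence, if
$D^{-1}B_{[k]}^\infty\subset UB_p^n\subset B_{[k]}^\infty$, then
$2/D\le\operatorname{vol}(UB_p^n)^{1/k}\le C_p\alpha^{1/p-1/2}$.
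\end{proof}

\section{Cubic quotients of arbitrary spaces}\label{general}

As in \cite{KL}, we measure the non-convexity of a $p$-normed space $X$ by
$$A=\left(p^{1/p}\delta_X/4\right)^{p/(1-p)}.$$
Like the proof in \cite{KL}, ours rests on Elton's theorem \cite{E}. We use it
in this form: if $z_1,\dots,z_N$ lie in the unit ball of a normed space and
$\E\|\sum\epsilon_iz_i\|\ge N/4$ for independent random signs $\epsilon_i$, then
there is a set $J$ with $|J|\ge cN$ such that
$\|\sum_{i\in J}a_iz_i\|\ge c\sum_{i\in J}|a_i|$ for all scalars $a_i$. The gain
comes from replacing the repeated halving in \cite[Lemma 2.3]{KL} by a single
symmetrization.

\begin{Lem}\label{ellone}
If $A>4$, there are $m\ge cA$ and $z_1,\dots,z_m\in B_X$ such that
$\|\sum a_iz_i\|_{\hat X}\ge c\sum|a_i|$ for all scalars $a_i$.
\end{Lem}

\begin{proof}
Take an integer $N$ with $A/4\le N<A/2$. Suppose every point of $\hat B_X$ is
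within $\hat X$-distance $\frac12$ of an average of $N$ points of $B_X$. By
iteration it is then of the form $\sum_{k\ge0}2^{-k}x^k$, where each $x^k$ is
such an average. Thus
$$\delta_X^p\le\frac{N^{1-p}}{1-2^{-p}}\le\frac2pN^{1-p},$$
which gives $A\le2N$, a contradiction.

So some $x\in\hat B_X$ is at distance greater than $\frac12$ from all these
averages. Let $Z_1,\dots,Z_N$ be independent random vectors in $B_X$ with mean
$x$. Symmetrization gives
$$\frac12<\E\Big\|x-\frac1N\sum Z_i\Big\|_{\hat X}
\le\frac2N\,\E\Big\|\sum\epsilon_iZ_i\Big\|_{\hat X}.$$
Elton's theorem therefore applies to some value of $(Z_1,\dots,Z_N)$.
\end{proof}

\begin{Thm}\label{final}
There is an absolute constant $c>0$ such that, for every integer $k$ with
$1\le k\le cA$, the space $X$ has a $k$-dimensional quotient $E$ with
$$d(E,\ell_\infty^k)\le(cp)^{-1/p}
\max\left\{1,\frac k{\ln(A/k)}\right\}^{1/p-1/2}.$$
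In particular, if $A$ is large enough, then $X$ has a quotient $E$ of dimension
$\lfloor\frac12\ln A\rfloor$ with $d(E,\ell_\infty^{\dim E})\le(cp)^{-1/p}$.
\end{Thm}

\Rem The last statement is the conjecture made after Theorem 4.2 in \cite{KL}.
For $X=\ell_p^n$ we have $A=c_pn$. So Proposition \ref{lp} shows that the
estimate is optimal for every $k$ in the stated range, up to a factor depending
only on $p$.

\begin{proof}
Take $z_1,\dots,z_m$ from Lemma \ref{ellone} and put $l=2k$. By a theorem of
Litvak, Pajor, Rudelson and Tomczak-Jaegermann \cite{LPRT}, if $m\ge Cl$ there
are $v_1,\dots,v_m\in D_{[l]}$ whose absolutely convex hull contains
$$c\left(B_{[l]}^\infty\cap\sqrt{\ln(em/l)}\,B_2^l\right).$$
If the constant in the theorem is small enough, then $m\ge Cl$ and
$\ln(em/l)\ge\frac12\ln(A/k)$. So this hull contains $(c/M)B_{[l]}^\infty$,
where $M=\max\{1,k/\ln(A/k)\}^{1/2}$.

The map $z_i\mapsto v_i$ extends, by the Hahn-Banach theorem, to an operator
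$U:\hat X\to\ell_\infty^l$ with $\|U\|\le C$. The envelope of $UX$ is then
within distance $CM$ of $\ell_\infty^l$. By \eqref{old} with
$\epsilon=\frac12$, the space $UX$ has a quotient of dimension at least $k$
within distance $(C/p)^{1/p}M^{2/p-1}$ of a cube. Deleting coordinates reduces
the dimension to $k$. Finally, $M=1$ when $k\le\frac12\ln A$.
\end{proof}

\end{document}
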